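\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\mf}{\operatorname{mf}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Mirror symmetry for finite quotients of Milnor fibres]{Homological mirror symmetry for arbitrary finite quotients of Milnor fibres of curves}
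\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove homological mirror symmetry for the quotient of the Milnor fibre of any isolated plane curve singularity by any finite linear group, with any grading. This extends a theorem of Habermann, in which the singularity is invertible, the group is a diagonal subgroup of $\mathrm{SL}_2(\C)$, and the grading is fixed. The B--model is an explicit family of nodal stacky curves with an R--charge and a twist. Each orbifold point of the quotient contributes a smoothing parameter and two terms of a superpotential. The construction applies to every graded orbifold surface with non-empty boundary, and for the usual $\Z/2$-grading it yields a smooth toric mirror.
\end{abstract}
\maketitle

\section{Introduction}
Let $f:(\C^2,0)\to(\C,0)$ have an isolated critical point at the origin, let $V$ be its Milnor fibre, and let $G\subset\mathrm{GL}_2(\C)$ be a finite group preserving $f$. The quotient $[V/G]$ is an oriented surface with boundary, which has a cone point for each orbit that is not free. Its wrapped Fukaya category $\W([V/G])$ depends on the choice of a grading. Orientations of curves always provide a $\Z/2$-grading. If $\det G\subseteq\{\pm1\}$, then the form $dx\wedge dy/df$ provides a $\Z$-grading, which we call \emph{canonical}. In general there are many others.

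Berglund--H\"ubsch--Henningson duality predicts a mirror in one family of cases. A polynomial $\w=x^{a_{11}}y^{a_{12}}+x^{a_{21}}y^{a_{22}}$ is \emph{invertible} if its matrix of exponents is non-singular, and both $\w$ and the polynomial $\check\w$ with the transposed matrix have an isolated singularity. Let $\Gamma_\w$ be the group of diagonal matrices which rescale $\w$. A subgroup $\Gamma\subseteq\Gamma_\w$ of finite index is called \emph{admissible}, and its dual $\check\Gamma=\Hom(\Gamma_\w/\Gamma,\C^*)$ is a diagonal subgroup of $\mathrm{SL}_2(\C)$ acting on the Milnor fibre $\check V$ of $\check\w$. Put $Z_{\w,\Gamma}=[(\{\w+xyz=0\}\setminus\{0\})/\Gamma]$. Habermann established the following case of a conjecture of Lekili and Ueda (\cite{LU22}).

\begin{known}[{\cite[Theorem 1]{Hab}}]
For $\w\neq x^2+y^2$ and the canonical grading,
\[
\W(\check V/\check\Gamma)\simeq D^b\Coh Z_{\w,\Gamma},\qquad \F(\check V/\check\Gamma)\simeq\perf Z_{\w,\Gamma}.
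\]
\end{known}

His proof views $Z_{\w,\Gamma}$ as a cycle of nodal stacky curves and builds on \cite{STZ} and \cite{LP18}. In these papers the curve determines both the surface and its grading. Landau--Ginzburg mirrors of punctured surfaces are constructed in \cite{AAEKO} and \cite{PS}, and non-commutative ones in \cite{Boc}. Arbitrary gradings of a pair of pants, and their pullbacks to abelian covers, are treated in \cite{LPpants}. For actions which are not free, Cho, Choa and Jeong (\cite{CCJ}) proved mirror symmetry for the quotient of $\check V$ by its full group of diagonal symmetries. Fukaya categories of surfaces with cone points of order two are studied in \cite{BSW} and \cite{CK}. For invertible polynomials in more variables, see \cite{Gam} and \cite{LU24}.

Our aim is to remove the hypotheses on the singularity, the group and the grading. For this we equip the B--model with three standard pieces of data. Fix an even integer $N\geq0$. An \emph{R--charge} on a stack $\X$ is an action of the diagonalisable group with character group $\Z/N$. A \emph{potential} $W$ is a function of weight two, and a \emph{twist} $\theta$ is an infinite cyclic cover of $\X$. These data define a $\Z/N$-graded category $\mf(\X,W,\theta)$ of coherent factorisations. It is $D^b\Coh\X$ when $N=0$ and all three are trivial.

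\begin{mthm}\label{Milnor}
Let $f$ be any isolated plane curve singularity, and $G\subset\mathrm{GL}_2(\C)$ any finite group preserving $f$. For every $\Z/N$-grading of $[V/G]$ there is a quasi-equivalence
\[
\W([V/G])\simeq\mf(\X,W,\theta),
\]
where $\X$ is a flat family of nodal stacky curves over $\A^{2m}$, and $m$ is the number of orbits in $V$ which are not free.

If $G\subset\mathrm{SL}_2(\C)$ and $f$ is not Morse, then $\X$ is a single cycle of nodal stacky curves and $W=0$. For the canonical grading one then also has
\[
\F(V/G)\simeq\perf(\X,\theta).
\]
\end{mthm}

We deduce this from a statement about all orbifold surfaces. Given integers $n_1,\dots,n_m\geq 2$, put
\begin{equation}\label{base}
B=\operatorname{Spec}\C[z_1,t_1,\dots,z_m,t_m],\qquad W_B=\sum_{i=1}^m\big(z_it_i+z_i^{n_i}\big).
\end{equation}

\begin{mthm}\label{Surfaces}
Let $\Sigma$ be a connected $\Z/N$-graded orbifold surface of genus $g$, with $b\geq1$ boundary components and cone points of orders $n_1,\dots,n_m$.
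\begin{enumerate}[(i)]
\item There is a flat family $\X\to B$ of nodal stacky curves, with an R--charge, a potential and a twist, such that
\[
\W(\Sigma)\simeq\mf(\X,W,\theta).
\]
If $g\geq1$, then $W=W_B$ and the general fibre is a cycle with $b$ nodes. One node has isotropy group $\mu_{2g-1}$, and there are no other stacky points. If $g=0$, then the fibres are chains, $\theta$ is trivial, and $W=W_B$ provided that $b\geq3$.
\item Suppose that $N=0$, $m=0$, $g\geq1$, and that no boundary component has winding number zero. Then the equivalence restricts to $\F(\Sigma)\simeq\perf(\X,\theta)$.
\item For the $\Z/2$-grading by orientations, $\W(\Sigma)$ is the ordinary category of matrix factorisations of a function on a smooth toric Deligne--Mumford stack of dimension $2(m+b)+1$.
\end{enumerate}
\end{mthm}

The proof matches three operations on a family of curves with three operations on a surface. Blowing up a divisor in a section inserts a cone point, taking a root along a section multiplies a stop, and gluing two sections attaches strips. The resulting surfaces carry only a small family of line fields. The classification in \cite{LP20} allows us to show that this family nevertheless meets every orbit of the mapping class group.

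The comparison of pushouts on the two sides follows Gammage and Shende (\cite{GS}). The principle that smoothing a node is mirror to filling a puncture comes from \cite{LPe} (see also \cite{EL}), and the relation between a term $z^n$ and a cone point of order $n$ appears in \cite{Sei}, \cite{Efi} and \cite{CCJ}.

The same operations recover Habermann's theorem, with its Berglund--H\"ubsch mirror, and extend it to all diagonal groups. Let $G_\w\subset\Gamma_\w$ be the finite subgroup fixing $\w$. Its character group is $G_{\check\w}$, and we write $\check H\subseteq G_{\check\w}$ for the annihilator of a subgroup $H\subseteq G_\w$.

\begin{mthm}\label{Invertible}
Let $\w$ be invertible, and let $H\subseteq G_\w$ be any subgroup, acting on $z$ so as to preserve $xyz$. There is a $\Z/2$-graded quasi-equivalence
\[
\W([\check V/\check H])\simeq\mf([\A^3/H],\w+xyz).
\]
If $H=\Gamma\cap G_\w$ with $\Gamma$ admissible, so that $\check H=\check\Gamma$, then this holds for the canonical $\Z$-grading and the R--charge defined by $\Gamma$.
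\end{mthm}

By Orlov's theorem, the last assertion is the wrapped part of \cite[Theorem 1]{Hab}. The case of trivial $H$ is in \cite{CCJ}.

\begin{rmk}
We do not treat closed surfaces, or singularities in more than two variables. We also leave open whether a mirror can be chosen smooth and untwisted for every $\Z$-grading, as it can in Theorem \ref{Surfaces}(iii).
\end{rmk}

\subsection{Structure of paper}
Section \ref{Bside} describes the three operations on the B--side, and Section \ref{Aside} the Fukaya categories of orbifold surfaces. We construct the mirrors in Section \ref{Construction} and identify the compact Fukaya category in Section \ref{Compact}. Theorems \ref{Milnor} and \ref{Invertible} are proved in Section \ref{Fibres}.

\subsection{Conventions}
The ground field is $\C$. We put $K=\C$ if $N=0$, and $K=\C[\beta^{\pm1}]$ with $\deg\beta=N$ otherwise, so that $\Z/N$-graded categories are $K$-linear categories. Categories are pre-triangulated and split-closed, and their colimits are homotopy colimits up to Morita equivalence. Such colimits may be computed after forgetting the action of $\beta$. Functors between categories of sheaves are derived.

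\section{Graded factorisations}\label{Bside}
\subsection{R--charges and twists}
Let $R=\G$ if $N=0$, and $R=\mu_N$ otherwise. Let $\X$ be a separated Deligne--Mumford stack of finite type with an action of $R$. For an equivariant sheaf $M$ we write $M(j)$ for its twist by a character, so that a function $h$ of weight $|h|=j$ defines a map $M\to M(j)$.

A \emph{factorisation} of a potential $W$ is an equivariant coherent sheaf $M$ with a map $d:M\to M(1)$ such that $d^2=W$. Factorisations form a $\Z/N$-graded dg-category, whose morphisms of degree $j$ are the maps $M\to M'(j)$ and whose shift is $(M,d)[1]=(M(1),-d)$. We let $\mf(\X,W)$ be its quotient by the totalisations of short exact sequences. This follows \cite{Seg} and \cite{EP}, except that we allow functions of odd weight.

For $N=2$ and the trivial action, this is the usual category of coherent matrix factorisations. If $\w$ is semi-invariant with character $\chi:\Gamma\to\G$, then the group $\{(\gamma,\rho):\chi(\gamma)=\rho^2\}$ defines an R--charge on $[\A^n/\ker\chi]$, and we recover the usual category of $\Gamma$-equivariant matrix factorisations.

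Let $\theta$ be an equivariant \'etale $\Z$-cover of $\X$, with generating deck transformation $\tau$. A \emph{twisted} factorisation is a factorisation $M$ on the cover together with an isomorphism $\tau^*M\cong M[1]$. These define $\mf(\X,W,\theta)$ in the same way. Such twists form the summand $H^1(\X,\Z)$ of To\"en's derived Brauer group (\cite{Toe}).

We reduce statements about factorisations to statements about sheaves by means of Kn\"orrer's double cover (\cite{Kno}). Let $\varpi:\mathcal S\to\X$ be the flat double cover $\{d^2=W\}\subset\X\times\A^1$, where $|d|=1$.

\begin{lem}\label{double}
Totalisation induces an equivalence
\[
D^b\Coh^R(\mathcal S)\big/\big\langle\varpi^*\Coh^R(\X)\big\rangle\simeq\mf(\X,W).
\]
The same holds for twisted sheaves and factorisations.
\end{lem}
\begin{proof}
Factorisations and closed maps of degree zero form the abelian category $\Coh^R(\mathcal S)$. The sequences which split over $\OO_\X$ make it a Frobenius exact category $\mathcal E$. Its projective objects are the summands of the sheaves $\varpi^*M$, and its stable category is the homotopy category of factorisations. By \cite{KV}, totalisation identifies $D^b(\mathcal E)/\langle\varpi^*M\rangle$ with this stable category. Dividing both sides by all short exact sequences gives the claim. The twisted case is identical.
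\end{proof}

Proper pushforward, pullback of finite Tor-dimension, and tensoring with a line bundle all commute with $\varpi^*$. They therefore descend to factorisations, along with their adjunctions. Hence the semi-orthogonal decompositions of projective bundles, blow-ups and root stacks, due to Orlov and Ishii--Ueda, hold for factorisations: one applies to $[\mathcal S/R]$ the versions for algebraic stacks proved in \cite{BS}.

The quotient in Lemma \ref{double} is also the relative singularity category of \cite{EP} for the function $W-d^2$ on $\X\times\A^1$. This function is always flat, so Hirano's form of Kn\"orrer periodicity (\cite[Theorem 4.2]{Hir}) applies, and gives the following. Suppose that $[Y/R]$ is the quotient of a smooth quasi-projective variety by a diagonalisable group, and that $h$ is a regular homogeneous section of a line bundle $\mathcal M$ on $Y$. Give the fibre coordinate $p$ of $\mathcal M^{-1}$ the weight $2-|h|$. Then pullback followed by pushforward is an equivalence
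\begin{equation}\label{Knorrer}
\mf(\{h=0\},W)\simeq\mf(\Tot\mathcal M^{-1},W+ph).
\end{equation}

\subsection{The basic pieces}
We regard a skyscraper sheaf as a factorisation with $d=0$, and interpret $y^\infty$ as $0$.

\begin{lem}\label{pieces}
Let $y$ be a coordinate of weight $u$.
\begin{enumerate}[(i)]
\item $\mf(\P^1,0)$ is the perfect derived category of the Kronecker quiver with arrows of degrees $0$ and $u$. Their cones are shifts of $\OO_\infty$ and $\OO_0$.
\item $\mf(\A^1,y^\infty)\simeq\perf K[y]$, and $\OO_0$ is the cone of $y$.
\item Suppose that $nu\equiv2\bmod N$. If $n=1$, then $\mf(\A^1,y^n)=0$. If $n\geq2$, it is generated by $\OO_0$, whose endomorphism $A_\infty$-algebra is $K\oplus K\epsilon$ with $\deg\epsilon=1-u$. Apart from the unit laws, the only non-zero product is $\mu^n(\epsilon,\dots,\epsilon)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
When $W=0$, every factorisation is an extension of $\operatorname{im}d$ by $\ker d$, both of which have zero differential. Thus $\OO(-\infty)$ and $\OO$ generate in (i), and $\OO$ generates in (ii). Their morphisms are as stated.

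Part (iii) is well known for even $u$ (\cite{Dyc}), and the following argument works for either parity. The category is the equivariant singularity category of the curve $d^2=y^n$. This vanishes for $n=1$ and is generated by $\OO_0$ otherwise. The free resolution of rank two shows that $\Hom^*(\OO_0,\OO_0)=K\oplus K\epsilon$. Choose a minimal model which is equivariant for the action of $\mu_n$ on $y$, and homogeneous for the weights $2$ and $n$ on $y$ and $d$. The only product allowed by these symmetries is $\mu^n(\epsilon,\dots,\epsilon)=c\cdot1$. The object $\OO/y^n$ is zero, and it is a twisted complex on $n$ copies of $\OO_0$ whose differential consists of multiples of $\epsilon$. Hence $c\neq0$, and we rescale $\epsilon$.
\end{proof}

\subsection{Blow-ups and roots}
Let $B$ and $W_B$ be as in \eqref{base}, where we now also allow $n_i=\infty$. Choose integers $\zeta_i$, with $n_i\zeta_i\equiv2\bmod N$ whenever $n_i$ is finite, and put
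\[
|z_i|=\zeta_i,\qquad|t_i|=2-\zeta_i.
\]
By \eqref{Knorrer}, taking the product with $(B,W_B)$ does not change the categories of Lemma \ref{pieces}. For the same reason, $\mf(B,W_B)\simeq\perf K$ is generated by the structure sheaf $P$ of $\{z_1=\dots=z_m=0\}$.

Let $Y\to B$ be a flat equivariant family of curves with smooth total space and a potential $W$. A \emph{marked section} is an invariant section $D$, contained in the locus where the fibres are smooth and not stacky, such that $W|_D=W_B$. In all of our examples $D$ has a local equation of some weight, which we denote by $|D|$. We write $e:D\to Y$ for the inclusion and put $S_D=e_*P$.

Given objects $S\in\mathcal A$ and $T\in\mathcal B$ of two categories, one can freely adjoin a closed arrow $S\to T$ of degree zero to their disjoint union. The result is generated by full copies of $\mathcal A$ and $\mathcal B$. It has no morphisms from $\mathcal B$ to $\mathcal A$, and composition with the new arrow gives
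\begin{equation}\label{arrow}
\hom(A,C)\simeq\hom(T,C)\otimes_K\hom(A,S)\qquad(A\in\mathcal A,\ C\in\mathcal B).
\end{equation}
These properties characterise it.

\begin{lem}\label{blowup}
Let $\pi:Y'\to Y$ be the blow-up along $Z=D\cap\{t_i=0\}$, and $D'$ the strict transform of $D$. Then $D'$ is a marked section with $|D'|=|D|+\zeta_i-2$. The category $\mf(Y',W)$ is obtained from $\mf(Y,W)$ and $\mf(\A^1,z_i^{n_i})$ by adjoining an arrow $S_D\to\OO_0$, and $S_{D'}$ is a shift of its cone.
\end{lem}
\begin{proof}
If $y$ is a local equation of $D$, then $y/t_i$ is one of $D'$. The other chart of the blow-up is a smoothing $yy'=t_i$ of a node. This gives the first claim.

Let $\iota:Z\to D$ be the inclusion and $T=\iota^*P$. By \eqref{Knorrer}, $\mf(Z,W)\simeq\mf(\A^1,z_i^{n_i})$, with $T$ corresponding to $\OO_0$. Let $\Psi$ be pullback from $Z$ to the exceptional divisor $E$, followed by pushforward to $Y'$. The blow-up formula says that $\pi^*$ and $\Psi$ are fully faithful, that their images generate, and that $\hom(\Psi C,\pi^*A)=0$. Since $P$ is an exceptional generator on $D$, we have $\iota_*C\simeq\hom(T,C)\otimes_KP$. Therefore
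\[
\hom(\pi^*A,\Psi C)\simeq\hom(A,e_*\iota_*C)\simeq\hom(T,C)\otimes_K\hom(A,S_D).
\]
This is \eqref{arrow} for the restriction map $\pi^*S_D\to\Psi T$. Finally, the total transform of $D$ is $D'\cup E$. Tensoring the sequence
\[
0\to\OO_{D'}(-Z)\to\OO_{D'\cup E}\to\OO_E\to0
\]
with the pullback of $P$ shows that the fibre of the restriction map is $S_{D'}[-|t_i|]$.
\end{proof}

Next, let $\pi:Y'\to Y$ be the stack of $r^{\text{th}}$ roots of $D$, and $e':\mathcal D\to Y'$ the reduced preimage of $D$. Put $u=|D|$. Then $[\mathcal D/R]$ is the quotient of $B$ by the diagonalisable group with character group
\[
L(r,u)=\langle\ell,a\mid N\ell=0,\ ra=u\ell\rangle.
\]
This group acts on $B$ through the character $\ell$, and $a$ is the weight of a local equation of $\mathcal D$. The category $\mf(\mathcal D,W)$ is the orthogonal sum of $r$ copies of $\perf K$, generated by the $P(-ja)$ for $0\leq j<r$. For $\lambda\in L(r,u)$ we put $S_\lambda=e'_*P(\lambda)$, so that $S_{\lambda+\ell}=S_\lambda[1]$.

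\begin{lem}\label{root}
The category $\mf(Y',W)$ is obtained from $\mf(Y,W)$ by freely adjoining objects and closed arrows
\[
S_D=Q_r\to Q_{r-1}\to\dots\to Q_1.
\]
Moreover, $Q_1=S_0$, and the fibre of $Q_{j+1}\to Q_j$ is $S_{-ja}$.
\end{lem}
\begin{proof}
Let $Q_j$ be the pullback of $P$ to the divisor $j\mathcal D$, pushed forward to $Y'$. Then $Q_r=\pi^*S_D$, and the restriction maps have the stated fibres. By the decomposition for root stacks, $\pi^*$ is fully faithful, and its image generates together with the $Q_j$.

The object $e'^*\pi^*A$ lies in the summand generated by $P$, and $e'^!=e'^*(a)[-1]$. Hence
\[
\hom(\pi^*A,S_{-ja})=0\quad(0<j<r),\qquad\hom(S_{-ja},\pi^*A)=0\quad(0\leq j<r-1).
\]
It follows that $\hom(\pi^*A,Q_j)\simeq\hom(A,S_D)$ for all $j$, and that $\hom(Q_j,\pi^*A)=0$ for $j<r$.

Now fix $j<r$. The object $e'^*Q_j$ is an extension of $P$ by $P(-ja)[1]$. So, for $0\leq j'<r$, the complex $\hom(Q_j,S_{-j'a})$ is $K$ if $j'=0$, and vanishes unless $j'\in\{0,j\}$. Thus $\hom(Q_j,Q_{j'})\simeq\hom(Q_j,Q_1)=K$ for $j'\leq j$, generated by the restriction map, while $\hom(Q_j,Q_{j'})\simeq\hom(Q_j,Q_r)=0$ for $j'>j$. These are the morphisms of the freely generated category.
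\end{proof}

\subsection{Gluing}
Let $\widetilde\X$ be smooth and possibly disconnected, and let $e_\pm:\mathcal D\to\widetilde\X$ be equivariant closed embeddings onto disjoint divisors, with $e_+^*W=e_-^*W$. Let $\X$ be the stack obtained by identifying the two divisors (\cite[Appendix A]{AGV}). An invariant, locally constant function $s:\mathcal D\to\Z$ defines a twist $\theta$ on $\X$, obtained from $\widetilde\X\times\Z$ by gluing $(e_+(p),j)$ to $(e_-(p),j+s(p))$.

\begin{lem}\label{pinch}
The category $\mf(\X,W,\theta)$ is the coequaliser of
\[
e_{+*}[s],\ e_{-*}:\mf(\mathcal D,W)\rightrightarrows\mf(\widetilde\X,W).
\]
\end{lem}
\begin{proof}
Suppose first that $s=0$. By \cite[Chapter 8, Theorem A.1.2]{GR}, ind-coherent sheaves with $!$-pullback send a union of two schemes along a closed subscheme to a fibre product of categories. Locally in the smooth topology, both $[\X/R]$ and $[\mathcal S/R]$ are such unions. By descent, their categories of ind-coherent sheaves are the equalisers of the two restrictions to the glued locus. On stacks of finite type with affine stabilisers, these categories are compactly generated by $D^b\Coh$ (\cite[Theorem 3.3.5]{DG}). Passing to left adjoints and compact objects, we find that $D^b\Coh^R(\X)$ and $D^b\Coh^R(\mathcal S)$ are coequalisers of pushforwards. By flat base change, $\varpi^*$ is a map of coequaliser diagrams. Cofibres commute with coequalisers, so Lemma \ref{double} gives the result.

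For general $s$, take the product of the $\Z$-cover of $[\X/R]$ with $B\G$ and divide by $\Z$, where the generator acts by $\tau$ and tensors the tautological line bundle with $\OO(1)$. Do the same for $\mathcal S$, letting the generator also change the sign of $d$. This gives two $\G$-gerbes, whose coherent sheaves of weight one are the twisted sheaves in Lemma \ref{double}. They are again of finite type with affine stabilisers, and are glued along closed substacks. The previous argument therefore applies to their summands of weight one, on which the gluing has been modified by $[s]$.
\end{proof}

\section{The Fukaya category of an orbifold surface}\label{Aside}
\subsection{Gradings}
An \emph{orbifold surface} $\Sigma$ is a compact oriented surface with finitely many interior cone points, such that every component has non-empty boundary. Let $\Sigma^\circ$ be the complement of small discs about the cone points. We normalise winding numbers of line fields as in \cite{LP20}, so that the boundary of a disc has winding number $2$. On a connected surface of genus $g$, the Poincar\'e--Hopf formula reads
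\begin{equation}\label{PH}
\sum_{\partial}\big(w(\partial)+2\big)=4-4g,
\end{equation}
where $\partial$ runs over the boundary components.

A \emph{$\Z/N$-grading} of $\Sigma$ is a line field on $\Sigma^\circ$, up to homotopy and the action of $NH^1(\Sigma^\circ;\Z)$, whose winding number $-\zeta_i$ on the boundary circle about the $i^{\text{th}}$ cone point satisfies
\[
n_i\zeta_i\equiv2\bmod N.
\]
This congruence says that the associated fibrewise $\Z/N$-cover of the projectivised tangent bundle extends over a uniformising disc. The grading by orientations is the $\Z/2$-grading defined by any orientable line field.

\begin{thm}[{\cite[Theorem 1.2.4]{LP20}}]\label{LP}
Two line fields on a connected surface of genus $g$ without cone points are related by a diffeomorphism fixing the boundary, up to homotopy, if and only if they have the same boundary winding numbers and the following invariants agree.
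\begin{enumerate}[(i)]
\item For $g=1$: the greatest common divisor of $w(\gamma)$, $w(\delta)$ and the numbers $w(\partial)+2$, where $\gamma$ and $\delta$ are simple closed curves meeting once.
\item For $g\geq2$: orientability and, when the line fields are orientable with all $w(\partial)\equiv2\bmod4$, the Arf invariant of the quadratic form given on simple closed curves by $q=w/2+1\bmod2$.
\end{enumerate}
\end{thm}

\subsection{Cutting and gluing}
For a surface without cone points, with a finite set of stops on its boundary, we use the partially wrapped Fukaya category of \cite[Section 3]{HKK}. It is generated by graded arcs, with boundary paths as morphisms. Its signs involve only the parities of degrees, so it is defined for all even $N$ (see also \cite{DK}).

Every orbifold surface is a finite quotient $[V/G]$ of a surface without cone points, since its fundamental group is a free product of cyclic groups. A grading of $\Sigma$ is an equivariant grading of $V$. We define $\W(\Sigma)$ to be the skew group category of $\W(V)$, that is, its homotopy coinvariants (compare \cite{CCJ}, \cite{BSW}). Stops are suppressed from the notation.

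The \emph{linking arc} of a stop is the short arc which cuts it off. For finite $n\geq1$, let $\D_n$ be the disc with one stop and a cone point of order $n$. Let $\D_\infty$ be the annulus with one stop. We use the following facts.
\begin{enumerate}[(F1)]
\item Let $S$ and $S'$ be graded linking arcs of two stops, and replace these stops by a strip joining them. The grading extends uniquely over the strip so that $S$ and $S'$ become isotopic as graded arcs. The new category is the coequaliser of the two functors $\perf K\to\W(\Sigma)$ given by $S$ and $S'$.
\item A path once around a boundary component $\partial$ without stops has degree $-w(\partial)$. If $\partial$ has $r\geq1$ stops, then the degrees of the paths between consecutive linking arcs add up to $r-w(\partial)$. Such a path has degree one precisely when the second graded arc is obtained by sliding the first along $\partial$.
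\item The disc with $r+1$ stops gives the perfect derived category of the quiver $Q_r\to\dots\to Q_1$. In cyclic order, its linking arcs are $Q_r$, $Q_1$, and the fibres of $Q_{j+1}\to Q_j$ for $j=1,\dots,r-1$.
\item The annulus with one stop on each side gives the category of Lemma \ref{pieces}(i), and $\D_n$ gives $\mf(\A^1,y^n)$ for $1\leq n\leq\infty$. The linking arcs are the skyscraper sheaves, and the boundary component corresponding to $\OO_0$ has winding number $u$.
\end{enumerate}
Without cone points, (F1) is the cosheaf property \cite[Theorem 3.1]{HKK}, and the rest is read off from the definition. In general, choose a ribbon graph for $\Sigma$ having the cone points as univalent vertices, and apply the cosheaf property to its preimage in $V$. Coinvariants commute with colimits, so $\W(\Sigma)$ is the colimit over the original graph, with $\W(\D_{n_i})$ at the cone points. This proves (F1), and also independence of the presentation $[V/G]$.

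Finally, $\D_n$ is the quotient of the disc with $n$ stops by a rotation. The rotation freely permutes the $n$ linking arcs and the $n$ paths between them, and the only polygon is the disc itself. The orbit category is therefore the algebra of Lemma \ref{pieces}(iii).

\subsection{Attaching strips}
Let $L$ be an abelian group with an element $\ell$ generating a copy of $\Z/N$ of finite index, and let $a\in L$. An \emph{$(L,a)$-labelling} of a set of boundary circles is a bijection $\lambda\mapsto S_\lambda$ from $L$ to their graded linking arcs, such that $S_{\lambda+\ell}=S_\lambda[1]$, and sliding $S_\lambda$ to the next stop gives $S_{\lambda-a}$.

\begin{lem}\label{strips}
Suppose that two disjoint sets of boundary circles have an $(L,a)$-labelling $S_\lambda$ and an $(L,a')$-labelling $S'_\lambda$. Attach strips identifying $S_\lambda$ with $S'_\lambda$, and let $\Pi$ be the union of the strips with collars of these circles.
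\begin{enumerate}[(i)]
\item $\Pi$ is the cover of the pair of pants with deck group $L/\ell$ and monodromies $-a$ and $-a'$ about two of its ends. The deck group preserves the grading up to homotopy.
\item The new boundary components correspond to the cosets of $a+a'$ in $L/\ell$. If $a+a'$ has order $r$ in $L/\ell$ and $r(a+a')=c\ell$, then each has winding number $c-2r$ modulo $N$.
\item If some homomorphism $\varepsilon:L\to\Z/2$ has $\varepsilon(\ell)=1$ and $\varepsilon(a)=\varepsilon(a')=0$, then the line field on $\Pi$ is orientable.
\end{enumerate}
\end{lem}
\begin{proof}
Translation by $L$ preserves all of the gluing data, and the quotient consists of two annuli joined by one strip. This gives (i).

A new boundary component alternates between the two sets of circles, so the label changes alternately by $-a$ and $-a'$. It closes up after $2r$ paths of degree one, leading from $S_\lambda$ to $S_\lambda[-c]$. Its total degree is $2r-c$, and (ii) follows from (F2).

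For (iii), orient $S_\lambda$ along the first set of circles if $\varepsilon(\lambda)=0$, and against it otherwise. An orientation of a graded arc induces an orientation of the line field along it. Our rule is compatible with shifting and with sliding along either set of circles, so these orientations extend over $\Pi$.
\end{proof}

\section{Construction of the mirror}\label{Construction}
Consider a family $Y\to B$ with a potential and a set of disjoint marked sections. We say that it is \emph{matched} with a graded orbifold surface $\Sigma$ if there is an equivalence $\mf(Y,W)\simeq\W(\Sigma)$ with the following property: the stops correspond to the marked sections $D$, each stop is alone on a boundary component of winding number $|D|$, and $S_D$ is its linking arc.

\begin{lem}\label{match}
\begin{enumerate}[(i)]
\item The family $(\P^1\times B,W_B)$, with the sections $0$ and $\infty$, is matched with an annulus. The family $(\A^1\times B,y^n+W_B)$, with the section $0$, is matched with $\D_n$.
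\item If $Y$ is matched with $\Sigma$, then the blow-up of Lemma \ref{blowup} is matched with $\Sigma$ with one more cone point, of order $n_i$ and winding number $-\zeta_i$. For $n_i=\infty$ this means a boundary component without stops.
\item Suppose that $Y$ is matched with $\Sigma$. Divide the marked sections into pairs $D,D'$. For each pair choose integers $r\geq1$ and $s$, and an isomorphism $L(r,|D|)\cong L(r,|D'|)$ fixing $\ell$. Take $r^{\text{th}}$ roots of $D$ and $D'$, and glue them by this isomorphism to obtain $(\X,W,\theta)$. Then $\mf(\X,W,\theta)$ is the wrapped Fukaya category of the following surface. Replace each stop by $r$ stops, which carry $(L,a)$- and $(L,a')$-labellings for the weights $a,a'$ of the two roots, and attach strips identifying $S_\lambda[s]$ with $S'_\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is (F4) together with \eqref{Knorrer}.

For (ii), take a disc with three stops, and join two of them by strips to the stop of $D$ and to the stop of $\D_{n_i}$. By (F1) and (F3), this adjoins an arrow between the two linking arcs, and the remaining linking arc is its cone. This agrees with Lemma \ref{blowup}. By \eqref{PH}, the winding number at the stop changes by $\zeta_i-2$, as does $|D|$.

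For (iii), join a disc with $r+1$ stops to each stop. By (F1) and (F3), this has the effect described in Lemma \ref{root}, and the new linking arcs are $S_0,S_{-a},\dots,S_{-(r-1)a}$. The $r-1$ paths between them have degree one. By (F2), the remaining path has degree one as a map to $S_0[-|D|]=S_{-ra}$, so we have an $(L,a)$-labelling. Since $\mf(\mathcal D,W)$ is a sum of copies of $\perf K$, the coequaliser in Lemma \ref{pinch} is the one which (F1) assigns to the strips.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Surfaces}(i)]
Choose a line field $\eta$ on $\Sigma^\circ$ representing the grading. Let $w_1,\dots,w_b$ be its winding numbers on $\partial\Sigma$, and $-\zeta_1,\dots,-\zeta_m$ those at the cone points. The $\zeta_i$ determine the R--charge on $B$.

\emph{The family in positive genus.} Put $k=2g-1$. As $k$ is odd, there is an integer $u$ with
\[
u\equiv0\bmod4,\qquad2u\equiv w_b\bmod k.
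\]
If $g=1$, we take $u=0$. Put $u_1=u$ and $u_{i+1}=u_i+w_i+2$ for $i<b$. Take $b$ copies $Y_i$ of $\P^1\times B$ with potential $W_B$, where the coordinate on the $i^{\text{th}}$ line has weight $u_i$. In $Y_b$, blow up the section at infinity successively along $t_1=0,\dots,t_m=0$. Its strict transform has weight
\[
v=-u_b+\sum_{i=1}^m(\zeta_i-2)=w_b+2k-u,
\]
where the second equality is \eqref{PH} for $\Sigma^\circ$. By the choice of $u$, we have $v=u+kj$ for an integer $j$.

For $i<b$, glue the section $\infty$ of $Y_i$ to the section $0$ of $Y_{i+1}$, with $r=1$ and no twist. Take $k^{\text{th}}$ roots of the two remaining sections, and glue them using the isomorphism between $L(k,u)$ and $L(k,v)$ given by
\[
a'=a+j\ell,
\]
with a twist $s\in\Z$ still to be chosen. This is the family $\X$.

\emph{The surface.} Lemma \ref{match} identifies $\mf(\X,W_B,\theta)$ with $\W(\Sigma')$, where $\Sigma'$ consists of $b$ annuli joined in a cycle by $k+b-1$ strips, with cone points of orders $n_1,\dots,n_m$. Before the strips are attached, the pieces of $\Sigma'^\circ$ are planar, so they carry line fields with exactly the integer winding numbers above. The labellings lift to $\Z$-graded ones, by choosing a lift of $S_0$ and sliding it. The grading of $\Sigma'$ is thus represented by a line field $\eta_s$ to which Lemma \ref{strips} applies with $N=0$.

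Each of the first $b-1$ nodes gives one boundary component, of winding number $u_{i+1}-u_i-2=w_i$. At the last node $a+a'\equiv2a$ generates $\Z/k$, so there is again one component, and its winding number is $u+v-2k=w_b$. By \eqref{PH}, the genus of $\Sigma'$ is $g$.

\emph{The line field.} It remains to choose $s$ so that $\eta_s$ and $\eta$ have the same invariants in Theorem \ref{LP}. Let $\gamma$ be the curve parallel to the labelled circle of winding number $u$. It is non-separating, and is homologous relative to the boundary to the sum of the cocores of the last $k$ strips. Increasing $s$ by one shifts the gluing on all of these strips. For a suitable orientation of $\gamma$, we therefore have
\begin{equation}\label{shift}
\eta_{s+1}=\eta_s+\mathrm{PD}(\gamma).
\end{equation}

If $g=1$, then $w(\gamma)=0$. By \eqref{shift}, the winding number of a curve $\delta$ meeting $\gamma$ once takes every integer value. Choose $s$ so that it equals the invariant of $\eta$. As this invariant divides every $w(\partial)+2$, the two invariants agree.

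Let $g\geq2$. If some $w_i$ or $\zeta_i$ is odd, then neither line field is orientable, and any $s$ will do. Otherwise $v$ is even, and hence so is $j$. The homomorphism $\varepsilon$ with $\varepsilon(\ell)=1$ and $\varepsilon(a)=0$ exists because $u$ is even, and it vanishes on $a'$. By Lemma \ref{strips}(iii), $\eta_s$ is orientable on the region $\Pi$ of the last node. The complement of $\Pi$ is planar with even boundary winding numbers, so $\eta_s$ is orientable there too. These two regions meet along $\gamma$ and one other circle. Hence the obstruction to orienting $\eta_s$ is either $0$ or $\mathrm{PD}(\gamma)\bmod2$, and by \eqref{shift} each occurs for one parity of $s$. We choose the parity which matches $\eta$.

Finally, suppose that the Arf invariant is defined. Replacing $s$ by $s+2$ changes $q(x)$ to $q(x)+\gamma\cdot x$, and so changes the Arf invariant by $q(\gamma)=u/2+1\equiv1\bmod2$. Both values therefore occur.

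In all cases Theorem \ref{LP} gives a graded diffeomorphism $\Sigma^\circ\cong\Sigma'^\circ$ which respects the numbering of the boundary circles. It extends over the cone points, and this proves the theorem for $g\geq1$.

\emph{Genus zero.} Suppose first that $b\geq3$. Take two copies of $\A^1\times B$, whose coordinates have weights $-w_1$ and $-w_b$, and perform the $m$ blow-ups on the second. Place $b-3$ copies of $\P^1\times B$ between them, and glue them into a chain with $r=1$ and $s=0$. Choose the weights on the projective lines successively, so that the first $b-3$ nodes give the winding numbers $w_2,\dots,w_{b-2}$. The two ends give $w_1$ and $w_b$, so the last node gives $w_{b-1}$ by \eqref{PH}. Lemma \ref{match} and Theorem \ref{LP} now apply.

If $b\leq2$, remove $3-b$ small discs from $\Sigma$, and make the same construction with the new boundary components at the ends. They have winding number $-2$, so the corresponding coordinates have weight $2$. Adding these coordinates to the potential replaces $\D_\infty$ by $\D_1$, which restores the discs.
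\end{proof}

\begin{proof}[Proof of Theorem \ref{Surfaces}(iii)]
Let $N=2$, with all R--charges trivial, and put $k=2g+1$. Enlarge $B$ by $b-1$ further pairs of variables with $n_i=\infty$. Take two copies of $(\A^1\times B,y+W_B)$, and perform all $m+b-1$ blow-ups on the second. Take $k^{\text{th}}$ roots of the marked sections to obtain $Y_1$ and $Y_2$, and glue these with $a'=a$ and $s=0$. By Lemmas \ref{match} and \ref{strips}, the result $(\X,W)$ is mirror to two discs joined by $k$ strips, a surface of genus $g$ with one boundary component, into which $m$ cone points and $b-1$ holes have been inserted. Its line field is orientable by Lemma \ref{strips}(iii). Hence $\mf(\X,W)\simeq\W(\Sigma)$.

The stack $Y_2$ is smooth and toric. Let $v$ be the tautological section of the root bundle $\mathcal N$. The rational function $y/\prod t_i$ has the marked section as its divisor of zeros, and its divisor of poles is disjoint from this. The latter therefore gives a section $\sigma$ of $\mathcal N^k$ which does not vanish on $\{v=0\}$. Let $x$ be the tautological section on $\Tot\mathcal N^{1-k}$. The hypersurface $\{xv=0\}$ is the union of $Y_2$ and $[\A^1/\mu_k]\times B=Y_1$, where $\mu_k$ acts on $x$ and $v$ with the same weight. It is thus $\X$, and $W$ is the restriction of $y+x^k\sigma^{k-1}+W_B$. By \eqref{Knorrer},
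\[
\W(\Sigma)\simeq\mf\big(\Tot_{Y_2}(\mathcal N^{1-k}\oplus\mathcal N^{k-2}),\ y+x^k\sigma^{k-1}+pxv+W_B\big).
\]
This total space is smooth and toric, of dimension $2(m+b-1)+3$.
\end{proof}

\section{Characterisation of the compact Fukaya category}\label{Compact}
Assume the hypotheses of Theorem \ref{Surfaces}(ii), so that $\X$ is a cycle of curves and $W=0$. As in \cite{LP18} and \cite{Hab}, $\F(\Sigma)\subset\W(\Sigma)$ is the subcategory generated by closed curves with local systems.

Each node of $\X$ has an equivariant \'etale chart $U=[\{xy=0\}/\mu_r]$, glued from the two adjacent affine charts of the normalisation. These charts cover $\X$, and $\theta$ is trivial on each of them. We call an object \emph{perfect} if its restriction to every $U$ lies in the thick subcategory generated by factorisations with locally free underlying sheaf, and write $\perf(\X,\theta)$ for the category of such objects. For trivial R--charge and twist, these are the usual perfect complexes.

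\begin{proof}[Proof of Theorem \ref{Surfaces}(ii)]
Both subcategories are thick, so we may replace an object $M$ by $M\oplus M[1]$. It is then represented both by a factorisation and by a twisted complex of arcs. By \cite[Theorem 4.3]{HKK}, the latter is a direct sum of arcs and closed curves with local systems. Recall that a closed curve has finite-dimensional morphisms with every object, whereas two arcs ending on the same unstopped boundary component have infinitely many independent morphisms, given by boundary paths (see \cite[Section 4.2]{LP18}, \cite{OPS}).

Suppose that $M$ is perfect. Morphisms into a skyscraper $S_\lambda$ at a node can be computed on $U$, and for a locally free factorisation they are computed by its fibre at the node. So $\Hom^*(M,S_\lambda)$ is finite-dimensional. The $S_\lambda$ are the cocores of the strips, and every boundary component meets one of them. Hence no summand of $M$ is an arc, and $M\in\F(\Sigma)$.

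Conversely, let $M\in\F(\Sigma)$, so that $\Hom^*(M,M)$ is finite-dimensional. Fix a node, with branches of weights $a$ and $a'$, and write $r(a+a')=c\ell$. The embedding $\iota$ of $U$ in $[\A^2/\mu_r]$ gives a triangle
\[
\iota^*\iota_*M\to M\xrightarrow{\ \xi\ }M(-a-a')[2]
\]
in the derived category of the double cover of $U$. Away from the node, $\iota$ has local retractions, and so $\xi$ vanishes there. Thus $\xi^{2r}$ extends by zero to a global section of $\mathcal Ext^{4r}(M,M(-2c))$. Coherent cohomology on a curve vanishes in degrees above one, so this section lifts to a global Ext class.

Its image in $\mf(\X,0,\theta)$ is an endomorphism of $M$ of degree $4r-2c$. By Lemma \ref{strips}(ii), this is $-2$ times the winding number of a boundary component, so it is non-zero. The endomorphism is therefore nilpotent, and some power of $\xi$ vanishes in $\mf(U,0)$. It follows that $M|_U$ is a summand of an iterated extension of shifts and twists of $\iota^*\iota_*M$. Since $\A^2$ is smooth, $\iota_*M$ has a finite resolution by locally free factorisations. Hence $M$ is perfect.
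\end{proof}

\section{Milnor fibres of curve singularities}\label{Fibres}
\subsection{Arbitrary singularities}
\begin{proof}[Proof of Theorem \ref{Milnor}]
Choose a $G$-invariant Milnor ball. Then $[V/G]$ is a connected orbifold surface with $m$ cone points, and the first assertion is Theorem \ref{Surfaces}(i).

Suppose that $G\subset\mathrm{SL}_2(\C)$. It acts freely away from the origin, so $m=0$, and it preserves $\omega=dx\wedge dy/df$. On the normalisation of a branch $f_i$ of $f$, the form $\omega$ has a pole whose order is the conductor exponent
\[
c_i=\mu(f_i)+\sum_{j\neq i}(f_i\cdot f_j).
\]
The corresponding boundary component of $V$ therefore has winding number $2(1-c_i)$. As $f$ is singular and not Morse, $c_i\geq2$. The boundary winding numbers of the canonical grading on $V/G$ are thus negative, and they are even because $\omega$ descends. By \eqref{PH} the genus of $V/G$ is positive, so parts (i) and (ii) of Theorem \ref{Surfaces} give the remaining assertions.
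\end{proof}

\begin{ex}
Let $f$ be irreducible and $G\subset\mathrm{SL}_2(\C)$. Then $b=1$ and $w_1=-2k$, so we may take $u=v=0$. The R--charge is trivial, and every $\Z$-grading of $V/G$ is mirror to a twist of one and the same curve. This is the rational curve with a single node $[\{xy=0\}/\mu_{2g-1}]$, where the group acts with weights $(1,1)$.
\end{ex}

\begin{ex}
Let $G$ be the Shephard--Todd group $G_{19}$, of order $3600$, and $f$ a general invariant of degree $60$. Then $[V/G]$ is a disc with cone points of orders $2$, $3$ and $5$. Its mirror is a family of chains of rational curves over $\A^6$, and $W_B=\sum_iz_it_i+z_1^2+z_2^3+z_3^5$.
\end{ex}

\subsection{Invertible polynomials}
\begin{proof}[Proof of Theorem \ref{Invertible}]
Write $\widehat H$ for the character group of $H$. Put $L=\widehat H\oplus(\Z/2)\ell$ in the $\Z/2$-graded case, and $L=(\widehat\Gamma\oplus\Z\ell)/(\chi-2\ell)$ in the $\Z$-graded case, where $\chi$ is the character of $\w$. In both cases $L/\ell=\widehat H$. Let $a,a'\in L$ be the weights of $x$ and $y$.

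By \eqref{Knorrer}, the B--model is $\mf([\{xy=0\}/H],\w)$. The polynomial $\w$ restricts to $x^{n}$ and $y^{n'}$ on the two axes, for some $n,n'\leq\infty$. The category of the $x$-axis splits as a sum over the cosets of $a$ in $\widehat H$. If $a$ has order $r$ in $\widehat H$, then each summand is obtained from $(\A^1,t^{n/r})$ by taking an $r^{\text{th}}$ root of the origin. As in Lemma \ref{match}, the sum is mirror to a union of copies of $\D_{n/r}$, each now with $r$ stops, which together carry an $(L,a)$-labelling. The same holds for the $y$-axis. By Lemmas \ref{pinch} and \ref{strips}(i), the B--model is mirror to the $\widehat H$-cover, with monodromies $-a$ and $-a'$, of a sphere with one hole and two cone points of orders $n$ and $n'$. Here a cone point of infinite order is a hole. Inversion in $\widehat H$ identifies this cover with the one having monodromies $a$ and $a'$.

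On the A--side, let $m_i=\check x^{a_{1i}}\check y^{a_{2i}}$ be the two monomials of $\check\w$. They map $\check V$ to the line $m_1+m_2=1$. Away from $m_1m_2=0$ this is a Galois cover with group $G_{\check\w}=\widehat{G_\w}$, and its monodromies about $m_1=0$ and $m_2=0$ are the characters of $x$ and $y$. There are points over $m_1=0$ exactly when some variable occurs in $m_1$ but not in $m_2$. This means that $\w$ contains a pure power $x^n$, and the stabiliser of such a point then has order $n$. The same holds for $m_2=0$. Hence $[\check V/\check H]$ is the cover found above.

In the $\Z/2$-graded case, the gradings agree by Lemma \ref{strips}(iii). In the $\Z$-graded case, remove the points over $m_1m_2=0$. Both line fields are invariant under $\widehat H$ up to homotopy, so their difference is rationally pulled back from the pair of pants. It therefore suffices to compare the winding numbers over $m_1=0$ and $m_2=0$. Let $q_1,q_2$ be the rational weights of $x,y$ for which $\w$ has weight one. Then $\check x\check y=m_1^{q_1}m_2^{q_2}$, and up to a constant
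\[
\frac{d\check x\wedge d\check y}{d\check\w}=m_1^{q_1}m_2^{q_2}\,\frac{dm_1}{m_1m_2}.
\]
A boundary circle over $m_1=0$ has degree $r$, so its canonical winding number is $-2rq_1$. This equals $-|x^r|$, which is the winding number given by the B--model. The argument for $m_2=0$ is the same.
\end{proof}

\begin{thebibliography}{AAEKO13}
\bibitem[AAEKO13]{AAEKO} M. Abouzaid, D. Auroux, A. Efimov, L. Katzarkov and D. Orlov. Homological mirror symmetry for punctured spheres. \emph{J. Amer. Math. Soc.} Vol. 26 (2013).
\bibitem[AGV08]{AGV} D. Abramovich, T. Graber and A. Vistoli. Gromov--Witten theory of Deligne--Mumford stacks. \emph{Amer. J. Math.} Vol. 130 (2008).
\bibitem[BSW24]{BSW} S. Barmeier, S. Schroll and Z. Wang. Partially wrapped Fukaya categories of orbifold surfaces. \emph{arXiv:2407.16358}.
\bibitem[BS20]{BS} D. Bergh and O. Schn\"urer. Conservative descent for semi-orthogonal decompositions. \emph{Adv. Math.} Vol. 360 (2020).
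\bibitem[Boc16]{Boc} R. Bocklandt. Noncommutative mirror symmetry for punctured surfaces. \emph{Trans. Amer. Math. Soc.} Vol. 368 (2016).
\bibitem[CCJ24]{CCJ} C.-H. Cho, D. Choa and W. Jeong. Berglund--H\"ubsch mirrors of invertible curve singularities via Floer theory. \emph{arXiv:2410.14678}.
\bibitem[CK24]{CK} C.-H. Cho and K. Kim. Topological Fukaya category of tagged arcs. \emph{arXiv:2404.10294}.
\bibitem[DG13]{DG} V. Drinfeld and D. Gaitsgory. On some finiteness questions for algebraic stacks. \emph{Geom. Funct. Anal.} Vol. 23 (2013).
\bibitem[Dyc11]{Dyc} T. Dyckerhoff. Compact generators in categories of matrix factorizations. \emph{Duke Math. J.} Vol. 159 (2011).
\bibitem[DK18]{DK} T. Dyckerhoff and M. Kapranov. Triangulated surfaces in triangulated categories. \emph{J. Eur. Math. Soc.} Vol. 20 (2018).
\bibitem[Efi12]{Efi} A. Efimov. Homological mirror symmetry for curves of higher genus. \emph{Adv. Math.} Vol. 230 (2012).
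\bibitem[EP15]{EP} A. Efimov and L. Positselski. Coherent analogues of matrix factorizations and relative singularity categories. \emph{Algebra Number Theory} Vol. 9 (2015).
\bibitem[EL23]{EL} J. Evans and Y. Lekili. Noncommutative crepant resolutions of $cA_n$ singularities via Fukaya categories. Preprint (2023).
\bibitem[GR17]{GR} D. Gaitsgory and N. Rozenblyum. \emph{A study in derived algebraic geometry, Volume II.} American Mathematical Society (2017).
\bibitem[Gam20]{Gam} B. Gammage. Mirror symmetry for Berglund--H\"ubsch Milnor fibers. \emph{arXiv:2010.15570}.
\bibitem[GS22]{GS} B. Gammage and V. Shende. Mirror symmetry for very affine hypersurfaces. \emph{Acta Math.} Vol. 229 (2022).
\bibitem[Hab21]{Hab} M. Habermann. Homological mirror symmetry for nodal stacky curves. \emph{arXiv:2101.12178}.
\bibitem[HKK17]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich. Flat surfaces and stability structures. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} Vol. 126 (2017).
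\bibitem[Hir17]{Hir} Y. Hirano. Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models. \emph{Compos. Math.} Vol. 153 (2017).
\bibitem[KV87]{KV} B. Keller and D. Vossieck. Sous les cat\'egories d\'eriv\'ees. \emph{C. R. Acad. Sci. Paris} Vol. 305 (1987).
\bibitem[Kn\"o87]{Kno} H. Kn\"orrer. Cohen--Macaulay modules on hypersurface singularities I. \emph{Invent. Math.} Vol. 88 (1987).
\bibitem[LPe12]{LPe} Y. Lekili and T. Perutz. Arithmetic mirror symmetry for the 2-torus. \emph{arXiv:1211.4632}.
\bibitem[LP18]{LP18} Y. Lekili and A. Polishchuk. Auslander orders over nodal stacky curves and partially wrapped Fukaya categories. \emph{J. Topol.} Vol. 11 (2018).
\bibitem[LP20a]{LP20} Y. Lekili and A. Polishchuk. Derived equivalences of gentle algebras via Fukaya categories. \emph{Math. Ann.} Vol. 376 (2020).
\bibitem[LP20b]{LPpants} Y. Lekili and A. Polishchuk. Homological mirror symmetry for higher-dimensional pairs of pants. \emph{Compos. Math.} Vol. 156 (2020).
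\bibitem[LU22]{LU22} Y. Lekili and K. Ueda. Homological mirror symmetry for Milnor fibers via moduli of $A_\infty$-structures. \emph{J. Topol.} Vol. 15 (2022).
\bibitem[LU24]{LU24} Y. Lekili and K. Ueda. Rabinowitz Fukaya categories as cluster categories. \emph{arXiv:2406.15915}.
\bibitem[OPS18]{OPS} S. Opper, P.-G. Plamondon and S. Schroll. A geometric model for the derived category of gentle algebras. \emph{arXiv:1801.09659}.
\bibitem[PS19]{PS} J. Pascaleff and N. Sibilla. Topological Fukaya category and mirror symmetry for punctured surfaces. \emph{Compos. Math.} Vol. 155 (2019).
\bibitem[Seg11]{Seg} E. Segal. Equivalences between GIT quotients of Landau--Ginzburg B-models. \emph{Comm. Math. Phys.} Vol. 304 (2011).
\bibitem[Sei11]{Sei} P. Seidel. Homological mirror symmetry for the genus two curve. \emph{J. Algebraic Geom.} Vol. 20 (2011).
\bibitem[STZ14]{STZ} N. Sibilla, D. Treumann and E. Zaslow. Ribbon graphs and mirror symmetry. \emph{Selecta Math. (N.S.)} Vol. 20 (2014).
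\bibitem[To\"e12]{Toe} B. To\"en. Derived Azumaya algebras and generators for twisted derived categories. \emph{Invent. Math.} Vol. 189 (2012).
\end{thebibliography}
\end{document}
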